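\documentclass[12pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb C}
\def\D{\mathbb D}
\def\T{\mathbb T}
\def\V{\mathcal V}
\def\R{\mathcal R}
\def\Zp{\mathcal Z_p}
\def\ozeta{\overline{\zeta}}
\def\oeta{\overline{\eta}}

\begin{document}
\title[Pick interpolation on distinguished varieties]
{A short proof of the Pick interpolation theorem on distinguished varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nevanlinna-Pick theorem of Jury, Knese and McCullough for a
distinguished variety in the bidisk is proved by duality and function
theory in one variable. The variety may be reducible, and may be singular
both in the bidisk and on the torus. The proof shows that scalar
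admissible kernels suffice. The polynomial approximation theorem on which
the original proof depends comes out as a corollary.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Away from the unit disk, it usually takes a whole family of Pick matrices
to decide an interpolation problem, and the content of an interpolation
theorem lies in naming the family. This line of work goes back to
Abrahamse \cite{Ab}. The book \cite{AMbook} gives the general theory, and
\cite{BC,CLW,DH,DPRS,M} contain results related to ours. Our subject is the
family that Jury, Knese and McCullough \cite{JKM} attach to a
distinguished variety.

On the disk $\D$ one matrix is enough. By Pick's theorem, values
$\lambda_j$ are taken at nodes $z_j$ by a function in the closed unit ball
of $H^\infty(\D)$ exactly when
\[
  \Big( (1-\lambda_j\overline{\lambda_\ell})\,k(z_j,z_\ell)\Big)_{j,\ell}
\]
is positive semidefinite, where $k$ is the Szeg\H{o} kernel. On a multiply
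connected domain $k$ must run through a torus of kernels \cite{Ab}, and
under the constraint $f'(0)=0$ through a family parametrized by a sphere
\cite{DPRS}. For an arbitrary uniform algebra, Cole, Lewis and Wermer
\cite{CLW}, building on Sarason \cite{Sa}, solve the problem up to an
arbitrarily small loss in norm by means of the spaces $H^2(\mu)$, with
$\mu$ ranging over all probability measures.

Distinguished varieties, introduced by Agler and McCarthy
\cite{AMvarieties}, are the algebraic curves that leave the bidisk through
the torus. The theorem of \cite{JKM} says that interpolation on such a
curve is governed by an algebraically defined family, the \emph{admissible
kernels}. The proof there first interpolates in an auxiliary multiplier
algebra, using the abstract theorem of \cite{JKMkernels}. It then
identifies this algebra with the bounded holomorphic functions, using a
nonvanishing kernel from \cite{Kn2}, a unitary extension theorem, and a
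polynomial approximation theorem. The last of these rests on
desingularization, the theory of hypo-Dirichlet algebras, results on
subalgebras of finite codimension \cite{AM07,G}, the Oka-Weil theorem, and
a separate construction at singular points on the torus.

We give a proof that uses none of these. A holomorphic function on the
variety is a polynomial in $w$ whose coefficients are holomorphic in $z$,
and we work throughout with the coefficients. Necessity of the Pick
condition then becomes a maximum principle in the disk. Sufficiency follows
from the Hahn-Banach theorem, once the kernel of $H^2(\mu)$ is known to
agree at the nodes with an admissible kernel. That fact reduces to linear
algebra over $\C[z]$.

\subsection{Distinguished Varieties}
Let $\T$ be the unit circle and $\mathbb E=\{z:|z|>1\}$. Fix a nonconstant
square free polynomial $p\in\C[z,w]$, of degree $n$ in $z$ and $m$ in $w$,
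whose zero set satisfies
\begin{equation}\label{eq:dv}
  \Zp\subset \D^2\cup\T^2\cup\mathbb E^2 .
\end{equation}
The set $\V=\Zp\cap\D^2$ is a \emph{distinguished variety}, and we put
$\partial\V=\Zp\cap\T^2$. Points are written $x=(z,w)$ and
$y=(\zeta,\eta)$. A function on $\V$ is \emph{holomorphic} if, near each
point, it is the restriction of a holomorphic function of two variables.
The bounded ones form the algebra $H^\infty(\V)$, with norm
$\|f\|_\infty=\sup_{\V}|f|$.

\begin{definition}[\cite{JKM}]\label{def:admissible}
An \emph{admissible pair of rank $\alpha$} consists of matrix polynomials
$Q$ and $P$ in $(z,w)$, of sizes $\alpha\times m\alpha$ and
$\alpha\times n\alpha$, such that each has rank $\alpha$ somewhere on every
irreducible component of $\Zp$, and
\begin{equation}\label{eq:PQ}
  (1-w\oeta)\,Q(x)Q(y)^*=(1-z\ozeta)\,P(x)P(y)^*
\end{equation}
for all $x,y\in\Zp$. The associated \emph{admissible kernel} is
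\[
  K(x,y)=\frac{Q(x)Q(y)^*}{1-z\ozeta}=\frac{P(x)P(y)^*}{1-w\oeta},
  \qquad x,y\in\V .
\]
\end{definition}

For $|z|\le1$ the polynomial $p(z,\cdot)$ has degree exactly $m$ (see
Section~\ref{sec:analytic}). List its roots, with multiplicity and in any
order, as $w_1(z),\dots,w_m(z)$. The formula
\[
  \int g\,d\sigma=\int_{\T}\ \sum_{i=1}^m g(z,w_i(z))\,\frac{|dz|}{2\pi},
  \qquad g\in C(\partial\V),
\]
defines a positive measure $\sigma$ of mass $m$ on $\partial\V$. For a
finite positive measure $\mu$ on $\partial\V$, let $H^2(\mu)$ be the
closure of the polynomials in $L^2(\mu)$.

\subsection{Main Results}
We write $\succeq0$ for positive semidefiniteness, of matrices and of
kernels.

\begin{theorem}\label{thm:pick}
For $x_1,\dots,x_N\in\V$ and $\lambda_1,\dots,\lambda_N\in\C$ the following
are equivalent.
\begin{itemize}
\item[(i)] Some $f\in H^\infty(\V)$ with $\|f\|_\infty\le1$ satisfies
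  $f(x_j)=\lambda_j$ for all $j$.
\item[(ii)] Every admissible kernel $K$ satisfies
\begin{equation}\label{eq:pick}
  \Big((1-\lambda_j\overline{\lambda_\ell})\,K(x_j,x_\ell)
  \Big)_{j,\ell=1}^N\succeq0 .
\end{equation}
\item[(iii)] Every admissible kernel of rank one satisfies \eqref{eq:pick}.
\end{itemize}
\end{theorem}

The equivalence of (i) and (ii) is the main theorem of \cite{JKM}. A
reduction to scalar kernels, ``fairly generally,'' is announced without
proof in \cite[Section 2.1]{JKM}. Condition (iii) provides it for every
distinguished variety. We obtain Theorem~\ref{thm:pick} from three
subsidiary results.

\subsubsection{Bounded functions are multipliers}

\begin{theorem}\label{thm:mult}
If $f\in H^\infty(\V)$ and $\|f\|_\infty\le1$, then
\begin{equation}\label{eq:mult}
  \big(1-f(x)\overline{f(y)}\big)K(x,y)\succeq0
\end{equation}
on $\V\times\V$ for every admissible kernel $K$.
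\end{theorem}

The proof estimates the matrix function $f(z,\Phi(z))$, where $\Phi$ is the
transfer function of the pair $(P,Q)$. This device comes from Knese's
extension theorems \cite{Kn1,Kn2}. The construction of $\Phi$ and the count
of its eigenvectors also appear in \cite[Section 4]{JKM}.

\subsubsection{Kernels of boundary measures}

\begin{theorem}\label{thm:measure}
Let $\mu$ be a finite measure on $\partial\V$ with $\mu\ge\epsilon\sigma$
for some $\epsilon>0$. For each $x\in\V$ there is a vector
$k_x\in H^2(\mu)$ such that $q(x)=\langle q,k_x\rangle$ for all polynomials
$q$. For each finite set $Y\subset\V$ there is an admissible kernel $K$ of
rank one such that
\[
  K(x,y)=\langle k_y,k_x\rangle,\qquad x,y\in Y .
\]
\end{theorem}

Agler and McCarthy \cite{AMvarieties} showed how a space $H^2(\mu)$ gives
rise to a solution of \eqref{eq:PQ}, and we follow their argument. That
solution is holomorphic, but in general not polynomial. The additional step
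is to replace it by a polynomial solution without changing its values on
$Y$, even when $Y$ contains singular points.

\subsubsection{Interpolation by limits of polynomials}

\begin{theorem}\label{thm:dual}
If \eqref{eq:pick} holds for every admissible kernel of rank one, then some
sequence of polynomials, each bounded by $1$ on $\V$, converges locally
uniformly on $\V$ to a holomorphic function $f$ with $f(x_j)=\lambda_j$ for
all $j$.
\end{theorem}

Given Theorem~\ref{thm:measure}, this is a duality argument of the kind
used by Cole, Lewis and Wermer \cite{CLW}; compare \cite{BC,M}.

Theorem~\ref{thm:pick} is now immediate. Theorem~\ref{thm:mult} gives
(i)$\Rightarrow$(ii), the implication (ii)$\Rightarrow$(iii) is trivial,
and Theorem~\ref{thm:dual} gives (iii)$\Rightarrow$(i). The approximation
theorem of \cite{JKM}, and the identification of the auxiliary algebra used
there, follow as well.

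\begin{corollary}\label{cor:approx}
For a function $f:\V\to\C$ the following are equivalent.
\begin{itemize}
\item[(a)] $f\in H^\infty(\V)$ and $\|f\|_\infty\le1$.
\item[(b)] \eqref{eq:mult} holds for every admissible kernel.
\item[(c)] $f$ is a locally uniform limit of polynomials bounded by $1$
  on $\V$.
\end{itemize}
\end{corollary}

\subsection{Reader's Guide}
Section~\ref{sec:examples} contains two illustrations, which the proofs do
not use. Section~\ref{sec:analytic} sets up the expansion in powers of $w$.
Theorems~\ref{thm:mult}, \ref{thm:measure} and \ref{thm:dual} are proved in
Sections~\ref{sec:pairs}, \ref{sec:measures} and \ref{sec:approx}
respectively, and Corollary~\ref{cor:approx} is proved at the end. Only
textbook results are assumed. The algebraic ones are the Smith normal form
over $\C[z]$ and the weak form of Bezout's theorem: a polynomial with
infinitely many zeros on an irreducible plane curve vanishes on the whole
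curve.

\section{Examples}
\label{sec:examples}

\subsection{The Neil Parabola}
Let $p=z^3-w^2$. The pair $Q=(1\ \ w)$, $P=(1\ \ z\ \ z^2)$ is admissible
\cite[Section 2.1]{JKM}, and its kernel is that of $H^2(\sigma/2)$. A
holomorphic function on $\V$ has the form $f=a_0(z)+a_1(z)w$, and on $\V$
\[
  fQ=QF,\qquad
  F(z)=\begin{pmatrix}a_0(z)&z^3a_1(z)\\ a_1(z)&a_0(z)\end{pmatrix}.
\]
If $f$ is bounded, the boundary values of $F$ are normal matrices whose
eigenvalues $a_0\pm z^{3/2}a_1$ are boundary values of $f$. So
$\|F\|\le\|f\|_\infty$ on the circle. This is the mechanism behind
Theorem~\ref{thm:mult}.

\subsection{A singular point on the torus}
Let $p=(w-z)(w-z^2)$. The two components meet at $(0,0)$ and at $(1,1)$.
The function
\[
  f=-\frac{z^2}{1-z}+\frac{1}{1-z}\,w
\]
equals $z$ on one component and $0$ on the other. Thus a bounded function
can have unbounded coefficients. They do become bounded on multiplication
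by a polynomial in $z$, and this is all that the maximum principle in
Section~\ref{sec:pairs} requires.

\section{Analytic Functions on $\V$}
\label{sec:analytic}

Write $p=\sum_{j=0}^m p_j(z)w^j$. By \eqref{eq:dv}, $\Zp$ contains no line
on which $z$ or $w$ is constant. If $|z|\le1$ and $p_m(z)\ne0$, the roots
of $p(z,\cdot)$ lie in $\overline{\D}$, so
$|p_j(z)|\le\binom mj|p_m(z)|$. By continuity this inequality holds
throughout $\overline{\D}$. A zero of $p_m$ in $\overline{\D}$ would
therefore put a line in $\Zp$, so there is none. Consequently the unordered
$m$-tuple of roots $w_i(z)$ depends continuously on $z\in\overline{\D}$.

The same reasoning applies to each irreducible factor of $p$. Hence
\emph{every irreducible component of $\Zp$ has a point of $\V$ over every
$z\in\D$}. In particular, a polynomial that vanishes on $\V$ vanishes on
$\Zp$.

Let $\R$ be the ring of rational functions of $z$ with no poles in
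$\overline{\D}$, and put
\[
  \Delta(z)=\prod_{i\ne l}\big(w_i(z)-w_l(z)\big).
\]
This is a polynomial in the quotients $p_j/p_m$, so $\Delta\in\R$. It is
not identically zero, because $p$ is square free. The next lemma is a form
of Weierstrass division, with its classical proof.

\begin{lemma}\label{lem:expand}
A function $f$ on $\V$ is holomorphic if and only if
\begin{equation}\label{eq:expand}
  f(z,w)=\sum_{j=0}^{m-1}a_j(z)w^j
\end{equation}
with each $a_j$ holomorphic in $\D$. The coefficients $a_j$ are unique, and
they lie in $\R$ when $f$ is a polynomial. There is a constant $\kappa$,
depending only on $m$, such that
\begin{equation}\label{eq:lagrange}
  |\Delta(z)a_j(z)|\le\kappa\sum_{i=1}^m|f(z,w_i(z))|,\qquad z\in\D .
\end{equation}
\end{lemma}

\begin{proof}
A function of the form \eqref{eq:expand} is holomorphic. If
\eqref{eq:expand} holds and $\Delta(z)\neq0$, then Lagrange interpolation
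gives
\[
  \sum_{j=0}^{m-1}a_j(z)w^j
  =\sum_{i=1}^m f(z,w_i)\prod_{l\ne i}\frac{w-w_l}{w_i-w_l},
  \qquad w\in\C .
\]
This proves uniqueness, over any open subset of $\D$. Multiplying by
$\Delta(z)$ clears the denominators and proves \eqref{eq:lagrange}, since
$|w_i|\le1$. If $f$ is a polynomial, division by $p$ in $\R[w]$ shows that
$a_j\in\R$.

Now let $f$ be holomorphic. By uniqueness it is enough to construct the
$a_j$ near a given $z_0\in\D$. Let $\Omega$ be a union of small disjoint
closed disks centered at the distinct roots of $p(z_0,\cdot)$. For a small
neighborhood $O$ of $z_0$, the roots of $p(z,\cdot)$ lie in the interior of
$\Omega$ whenever $z\in O$, and $f$ extends to a holomorphic function
$\tilde f$ on a neighborhood of $O\times\Omega$. The integral
\[
  \frac1{2\pi i}\int_{\partial\Omega}\frac{\tilde f(z,t)}{p(z,t)}\,
  \frac{p(z,t)-p(z,w)}{t-w}\,dt
\]
is a polynomial in $w$ of degree less than $m$, with coefficients
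holomorphic in $O$. When $p(z,w)=0$ it equals $f(z,w)$, by Cauchy's
formula.
\end{proof}

\begin{lemma}\label{lem:montel}
For each compact $E\subset\D$ there is a constant $\kappa_E$ such that the
coefficients of every polynomial $q$ satisfy
\begin{equation}\label{eq:bpe}
  \sup_E|a_j|\le\kappa_E\|q\|_{L^2(\sigma)} .
\end{equation}
Consequently:
\begin{itemize}
\item[(i)] $\|q\|_\infty\le\sup_{\partial\V}|q|$ for every polynomial $q$;
\item[(ii)] a sequence of polynomials that is uniformly bounded on $\V$ has
a subsequence converging locally uniformly on $\V$ to a holomorphic
function.
\end{itemize}
\end{lemma}

\begin{proof}
For a polynomial, \eqref{eq:lagrange} extends to $z\in\T$ by continuity.
Hence $\|\Delta a_j\|_{H^2(\D)}\le\kappa\sqrt m\,\|q\|_{L^2(\sigma)}$. This
bounds $a_j$ on any circle $|z|=r<1$ that avoids the zeros of $\Delta$.
Choose such a circle around $E$ and apply the maximum principle to get
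\eqref{eq:bpe}.

For (i), fix $x\in\V$. Applying \eqref{eq:bpe} to the powers of $q$ gives
$|q(x)|^s\le\kappa_x\sup_{\partial\V}|q|^s$, with $\kappa_x$ independent of
$s$. Take $s$th roots and let $s\to\infty$. For (ii), continuity of the
roots shows that $\partial\V$ lies in the closure of $\V$, so the sequence
is bounded in $L^2(\sigma)$. Now apply Montel's theorem to the
coefficients.
\end{proof}

\section{Admissible Pairs}
\label{sec:pairs}

This section proves Theorem~\ref{thm:mult}. We record two standard facts
first. One is the lurking isometry argument, which converts the quadratic
identity \eqref{eq:PQ} into a linear one. The other is a case of Smirnov's
maximum principle.

\begin{lemma}\label{lem:lurk}
Let $Q$ and $P$ be any matrix functions on a set $X\subset\C^2$, of sizes
$\alpha\times m\alpha$ and $\alpha\times n\alpha$. Then \eqref{eq:PQ} holds
for all $x,y\in X$ if and only if there is a constant unitary matrix $U$
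with
\begin{equation}\label{eq:U}
  \begin{pmatrix}Q& zP\end{pmatrix}U=\begin{pmatrix}wQ& P\end{pmatrix}
  \quad\text{on }X .
\end{equation}
\end{lemma}

\begin{proof}
After rearrangement, \eqref{eq:PQ} says that the rows of the matrices
$(Q(x)\ \ zP(x))$, $x\in X$, have the same inner products as the
corresponding rows of $(wQ(x)\ \ P(x))$. Two families of vectors in
$\C^{(m+n)\alpha}$ have the same inner products exactly when a unitary
carries one to the other.
\end{proof}

\begin{lemma}\label{lem:smirnov}
Let $g$ be holomorphic in $\D$, with $dg$ bounded for some nonzero
polynomial $d$. If the radial limits of $g$ have modulus at most $1$ almost
everywhere, then $|g|\le1$ in $\D$.
\end{lemma}

\begin{proof}
Dividing out the zeros of $d$ in $\D$ leaves $dg$ bounded, so assume there
are none. Then $d$ is outer; that is, $\log|d|$ is the Poisson integral of
its boundary values. Since $dg$ is bounded, $\log|dg|$ is at most the
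Poisson integral of its own boundary values \cite[Chapter 2]{Du}. Hence
$\log|dg|\le\log|d|$ in $\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
Let $(P,Q)$ be an admissible pair of rank $\alpha$ for $K$. Take $U$ from
Lemma~\ref{lem:lurk} with $X=\Zp$, and write
$U=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. Then
\eqref{eq:U} reads $QA+zPC=wQ$ and $QB+zPD=P$. Eliminating $P$ gives
\begin{equation}\label{eq:eigen}
  Q(z,w)\Phi(z)=wQ(z,w),\qquad \Phi(z)=A+zB(I-zD)^{-1}C,
\end{equation}
at all points of $\Zp$ where $I-zD$ is invertible. The function $\Phi$ is
rational, and it is holomorphic in $\D$ because $\|D\|\le1$. Expand $f$ as
in \eqref{eq:expand} and set
\[
  F(z)=\sum_{j=0}^{m-1}a_j(z)\Phi(z)^j,\qquad z\in\D .
\]
Then $QF=fQ$ on $\V$, so
\[
  \big(1-f(x)\overline{f(y)}\big)K(x,y)
  =Q(x)\,\frac{I-F(z)F(\zeta)^*}{1-z\ozeta}\,Q(y)^* .
\]
It suffices to show that $\|F\|\le1$ in $\D$. For then $F$ is a contractive
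multiplier of $H^2(\D)\otimes\C^{m\alpha}$, which means that the middle
factor is a positive semidefinite kernel.

By \eqref{eq:lagrange} each $\Delta a_j$ is bounded. Since $\Delta$ and
$\Phi$ are rational, $dF$ is bounded for some nonzero polynomial $d$. Apply
Lemma~\ref{lem:smirnov} to $uF(z)v^*$ for unit row vectors $u,v$. It
remains to show that the radial limits of $F$ are contractions almost
everywhere.

On each irreducible component of $\Zp$ some $\alpha\times\alpha$ minor of
$Q$ is not identically zero, so $Q$ has rank $\alpha$ at all but finitely
many points of $\Zp$. Together with Fatou's theorem, this shows that almost
every $z\in\T$ has the following properties: $I-zD$ is invertible, the
roots $w_i=w_i(z)$ are distinct, each $Q(z,w_i)$ has rank $\alpha$, and
each $a_j$ has a finite radial limit $a_j(z)$. Fix such a $z$. Since
$|z|=1$, equation \eqref{eq:PQ} gives
\[
  (1-w_i\overline{w_l})\,Q(z,w_i)Q(z,w_l)^*=0 ,
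\]
and $w_i\overline{w_l}\neq1$ for $i\neq l$. So the row spaces of the $m$
matrices $Q(z,w_i)$ are mutually orthogonal. Each has dimension $\alpha$,
so they span $\C^{m\alpha}$. By \eqref{eq:eigen}, the radial limit $F(z)$
acts on the $i$th of them as the scalar $\sum_j a_j(z)w_i^{\,j}$. Choose
roots $\omega_r$ of $p(rz,\cdot)$ with $\omega_r\to w_i$ as $r\uparrow1$.
The scalar is then $\lim_{r\uparrow1}f(rz,\omega_r)$, which has modulus at
most $1$. Hence $\|F(z)\|\le1$.
\end{proof}

\section{Boundary Measures}
\label{sec:measures}

The passage from holomorphic to polynomial pairs in
Theorem~\ref{thm:measure} is supplied by the following lemma. It is an
instance of the flatness of analytic over algebraic local rings \cite{Se},
but it has a short direct proof, given at the end of the section.

\begin{lemma}\label{lem:match}
Let $L$ be a matrix polynomial in $(z,w)$, and let $v$ be a row of
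holomorphic functions on $\V$ with $vL=0$ on $\V$. For each finite
$Y\subset\V$ there is a row $\hat v$ of polynomials such that $\hat vL=0$
on $\Zp$ and $\hat v=v$ on $Y$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Put $H=H^2(\mu)$. Since $\mu\ge\epsilon\sigma$, estimate \eqref{eq:bpe}
shows that evaluation of polynomials at $x\in\V$ is bounded in the norm of
$H$. This gives the vectors $k_x$. For $h\in H$ write
$h(x)=\langle h,k_x\rangle$. If polynomials converge to $h$ in $H$, their
coefficients converge locally uniformly in $\D$, again by \eqref{eq:bpe}.
So $x\mapsto h(x)$ has the form \eqref{eq:expand} and is holomorphic on
$\V$.

Let $S$ be multiplication by $z$ on $H$. It is an isometry, and
$S^*k_x=\overline z\,k_x$, as one sees by pairing with polynomials. We
claim that $\dim\ker S^*\le m$. Given a polynomial $q$, divide to get
$q(0,w)=r(w)+s(w)p(0,w)$ with $\deg r<m$. Then $q-r-sp$ is divisible by
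$z$, and $p=0$ on $\partial\V$. Hence the closed subspace
$SH+\operatorname{span}\{1,w,\dots,w^{m-1}\}$ contains every polynomial and
equals $H$. This proves the claim.

Let $Q(x)$ be the row of values at $x$ of an orthonormal basis of
$\ker S^*$, padded with zeros if necessary to have length $m$. Since
$I-SS^*$ is the projection onto $\ker S^*$,
\[
  Q(x)Q(y)^*=\langle(I-SS^*)k_y,k_x\rangle
  =(1-z\ozeta)\langle k_y,k_x\rangle .
\]
Interchanging the variables gives a holomorphic row $P$ of length $n$ with
\[
  P(x)P(y)^*=(1-w\oeta)\langle k_y,k_x\rangle .
\]
Neither $Q$ nor $P$ vanishes anywhere on $\V$, because
$\langle1,k_x\rangle=1$ forces $k_x\ne0$. The two identities give
\eqref{eq:PQ} on $\V\times\V$, so Lemma~\ref{lem:lurk} provides a unitary
$U$ satisfying \eqref{eq:U} on $\V$. That equation says
\[
  \begin{pmatrix}Q&P\end{pmatrix}L=0,\qquad
  L(z,w)=\begin{pmatrix}I_m&0\\0&zI_n\end{pmatrix}U
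        -\begin{pmatrix}wI_m&0\\0&I_n\end{pmatrix}.
\]

Enlarge $Y$ by the points of $\V$ with $z=0$, so that it meets every
irreducible component of $\Zp$. By Lemma~\ref{lem:match} there are
polynomial rows $\hat Q,\hat P$ that agree with $Q,P$ on $Y$ and satisfy
\eqref{eq:U} on $\Zp$. By Lemma~\ref{lem:lurk} they satisfy \eqref{eq:PQ}
on $\Zp\times\Zp$. They do not vanish at any point of $Y$, so the rank
condition holds. Thus $(\hat P,\hat Q)$ is an admissible pair of rank one,
and its kernel equals $\langle k_y,k_x\rangle$ on $Y\times Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
By Lemma~\ref{lem:expand} we may write, on $\V$,
\[
  v=\sum_{j=0}^{m-1}v_j(z)w^j,\qquad
  w^jL=\sum_{l=0}^{m-1}L_{jl}(z)w^l ,
\]
where the $v_j$ are holomorphic in $\D$ and the $L_{jl}$ have entries in
$\R$. Put $\mathbf v=(v_0\ \cdots\ v_{m-1})$. Let $M$ be the block matrix
$(L_{jl})$ multiplied by a common denominator of its entries, so that $M$
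is a matrix over $\C[z]$. By uniqueness of coefficients, for any
holomorphic row $v$,
\[
  vL=0\text{ on }\V\quad\Longleftrightarrow\quad
  \mathbf vM=0\text{ on }\D .
\]
Write $M=G\Lambda G'$ in Smith normal form. Here $G$ and $G'$ are
invertible over $\C[z]$, and the only nonzero entries of $\Lambda$ are its
first $\rho$ diagonal entries. Then $\mathbf vM=0$ exactly when the first
$\rho$ entries of $\mathbf vG$ vanish identically.

By Lagrange interpolation, choose a row $\mathbf u$ over $\C[z]$ whose
first $\rho$ entries are zero and which agrees with $\mathbf vG$ at the
first coordinate of each point of $Y$. Put
$(\hat v_0\ \cdots\ \hat v_{m-1})=\mathbf uG^{-1}$ and
$\hat v=\sum_j\hat v_j(z)w^j$. Then $\hat v$ is a row of polynomials and
$\hat v=v$ on $Y$. Moreover $\hat vL$ vanishes on $\V$, hence on $\Zp$.
\end{proof}

\section{Polynomial approximation on $\V$}
\label{sec:approx}

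\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Consider the convex balanced set
\[
  \mathcal B=\Big\{\big(q(x_1),\dots,q(x_N)\big):\ q\in\C[z,w],\
  \sup_{\partial\V}|q|\le1\Big\}\subset\C^N .
\]
By Lemma~\ref{lem:montel}, it suffices to show that
$(\lambda_1,\dots,\lambda_N)$ lies in the closure of $\mathcal B$. By the
separation theorem, it therefore suffices to prove
$|\sum_jc_j\lambda_j|\le1$ whenever $c_1,\dots,c_N\in\C$ satisfy
\[
  \Big|\sum_jc_jq(x_j)\Big|\le\sup_{\partial\V}|q|
  \qquad\text{for all }q\in\C[z,w].
\]

Given such $c_j$, the Hahn-Banach and Riesz representation theorems provide
a complex measure $\nu$ on $\partial\V$, of total variation at most $1$,
with $\sum_jc_jq(x_j)=\int q\,d\nu$ for all polynomials $q$. Let
$\epsilon>0$ and $\mu=|\nu|+\epsilon\sigma$. In $H^2(\mu)$ put
\[
  h=\sum_j\overline{c_j}\,k_{x_j},\qquad
  g=\sum_j\overline{c_j\lambda_j}\,k_{x_j}.
\]
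For every polynomial $q$,
\[
  |\langle q,h\rangle|=\Big|\int q\,d\nu\Big|
  \le\Big(\int|q|^2\,d|\nu|\Big)^{1/2}\le\|q\|_{L^2(\mu)},
\]
so $\|h\|\le1$. Let $K$ be the rank one admissible kernel given by
Theorem~\ref{thm:measure} for $Y=\{x_1,\dots,x_N\}$. By hypothesis,
\[
  \|h\|^2-\|g\|^2=\sum_{j,\ell}c_j\overline{c_\ell}\,
  (1-\lambda_j\overline{\lambda_\ell})K(x_j,x_\ell)\ge0 .
\]
Therefore
\[
  \Big|\sum_jc_j\lambda_j\Big|=|\langle1,g\rangle|
  \le\mu(\partial\V)^{1/2}\,\|h\|\le(1+m\epsilon)^{1/2}.
\]
Letting $\epsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
Theorem~\ref{thm:mult} gives (a)$\Rightarrow$(b), and
Lemma~\ref{lem:montel}(ii) gives (c)$\Rightarrow$(a). Assume (b), and let
$(x_j)$ be a dense sequence in $\V$. By Theorem~\ref{thm:dual} there are
polynomials $q_N$ with $\|q_N\|_\infty\le1$ and $|q_N(x_j)-f(x_j)|<1/N$ for
$j\le N$. A subsequence converges locally uniformly to a holomorphic
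function $g$, and $g(x_j)=f(x_j)$ for all $j$. Given $y\in\V$, repeat the
argument with $y$ adjoined to the sequence. The new limit agrees with $f$
at $y$, and with $g$ on a dense set, hence everywhere. So $f=g$, which
proves (c).
\end{proof}

\end{document}
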